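\documentclass[aps,prd,tightenlines,notitlepage,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\eves}{E$\nu$ES}

\begin{document}

\title{The Weak Mixing Angle from Self-Calibrated Neutrino Beams at a Muon Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that elastic neutrino--electron scattering (\eves) at a muon collider can measure $\sin^2\theta_W$ with no external knowledge of the neutrino flux. For unpolarized muons, the two neutrino flavors obey a differential relation that is independent of beam optics and detector geometry. With this relation, two ratios of charged-current event spectra determine all four neutrino spectra up to one constant, which inverse muon decay fixes. No nuclear cross section is needed. At a 10~TeV collider, the existing projection of $0.03\%$ assumes an exactly known flux. With the same exposure and the same ideal detector, we obtain $0.031\%$ when the normalizations and shapes of both beams are unknown. The error remains statistical, and reaches $0.010\%$ with the tenfold exposure available in the forward direction. This is three times better than the existing method given a $0.1\%$ flux uncertainty, and twice as good as that method supplemented by inverse muon decay. The sensitivity to the running of $\sin^2\theta_W$ is retained. A second method allows arbitrary muon polarization at nearly the same precision.
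\end{abstract}

\maketitle

\section{Introduction}

Muon decay and elastic neutrino--electron scattering (\eves) involve only leptons at leading order, so together they make a clean test of the electroweak theory. De Gouv\^ea and Thompson~\cite{dGT} found that a detector next to a 10~TeV muon collider could measure $\sin^2\theta_W$ to about $0.03\%$ at momentum transfers $Q\lesssim2$~GeV, and could resolve its dependence on $Q$. Burk \textit{et al.}~\cite{Burk} take this as the reference projection and find a much larger flux in the forward direction.

The projection treats the flux as exactly known. The precision quoted corresponds to a change of only $2\times10^{-4}$ in the event rate, whereas the usual goal for the flux of a stored-muon beam is $10^{-3}$~\cite{Mangano,dGJ}. In the forward direction the accepted flux also depends on the lattice and on the beam dynamics~\cite{Burk,Choi}. Most of the statistical power of these samples is therefore lost unless the flux can be calibrated.

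The difficulty is familiar from neutrino-factory studies~\cite{Albright,Bigi,Mangano}, which proposed normalizing to inverse muon decay (IMD). We use this name for both $\nu_\mu e^-\to\mu^-\nu_e$ and $\bar\nu_e e^-\to\mu^-\bar\nu_\mu$. IMD occurs only in the $\mu^-$ beam, while more than $80\%$ of the information on $\sin^2\theta_W$ is in the $\mu^+$ beam. Ref.~\cite{Albright} suggested that comparing neutrino--nucleon scattering in the two beams might normalize the latter, and this is the closest precursor of our work. Here we prove that such a comparison determines all four spectra when both the beam optics and the nuclear cross sections are unknown. We then construct explicit estimators of $\sin^2\theta_W$ and bound the error that the calibration adds to them.

We reconstruct the flux in \S~\ref{sec:flux} and give the leptonic event rates in \S~\ref{sec:rates}. In \S~\ref{sec:limits} we derive the sensitivity to a constant $\sin^2\theta_W$ and compare it with earlier methods. The running is treated in \S~\ref{sec:running}, and \S~\ref{sec:conclude} describes what remains to be done. As in ref.~\cite{dGT}, we work at leading order and assume an ideal detector with negligible backgrounds. Errors are $1\sigma$ in the large-sample limit. They follow from closed-form expressions or from the short quadratures in Appendix~\ref{app:quad}; no simulation is used.

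\section{The Neutrino Flux from Charged-Current Event Ratios}
\label{sec:flux}

Let $\phi_\alpha^\pm(E)$ be the energy spectrum of flavor $\alpha$ from $\mu^\pm$ decay, with each neutrino weighted by the number of target electrons per unit area along its path. Thus $\phi_e^+$, $\phi_\mu^+$, $\phi_e^-$ and $\phi_\mu^-$ describe $\nu_e$, $\bar\nu_\mu$, $\bar\nu_e$ and $\nu_\mu$. The two beams share a maximum neutrino energy $E_*$. They may cross one detector, or two detectors of the same composition.

\subsection{A relation between the two flavors}

In the rest frame of an unpolarized muon, the variable $z=2E^{\rm rest}/m_\mu$ is independent of the direction of emission. It has the distribution
\begin{equation}
f_e(z)=12z^2(1-z),\qquad f_\mu(z)=2z^2(3-2z),\qquad 0<z<1 .
\end{equation}
Fix the muon momentum, the decay point and the rest-frame direction of the neutrino. Since the neutrino is massless, its path in the laboratory is then independent of $z$, and its energy is $E=zM$ with $M$ also independent of $z$. Summing over all decays,
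\begin{equation}
\phi^\pm_\alpha(E)=\int \frac{dW_\pm(M)}{M}\,f_\alpha(E/M).
\label{eq:conv}
\end{equation}
The positive measure $W_\pm$ contains the beam current, optics, energy spread and detector geometry. It is the same for both flavors, and we treat it as unknown.

Direct substitution shows that $6f_\mu=5f_e-zf_e'$. Because $f_e(1)=0$, differentiating Eq.~\eqref{eq:conv} produces no boundary term. Hence, for every $W_\pm$,
\begin{equation}
6\,\phi_\mu^\pm=5\,\phi_e^\pm-E\,\frac{d\phi_e^\pm}{dE},
\qquad
\int E^n\phi^\pm_\mu\,dE=\frac{n+6}{6}\int E^n\phi_e^\pm\,dE .
\label{eq:flavor}
\end{equation}
The second form is implicit in the muon-decay moments used for atmospheric neutrinos~\cite{Lipari}. The first says that the flavor ratio measures the local slope of the spectrum.

\subsection{Reconstruction of the four spectra}

Within one beam this flavor ratio cannot be read from event rates, since one species is a neutrino and the other an antineutrino. We therefore pair species from opposite beams.

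Let $n(\nu)$ be the energy spectrum of inclusive charged-current (CC) events on nuclei. The beam and the lepton flavor identify the species, so the lepton charge need not be measured. By lepton universality, $\nu_e$ and $\nu_\mu$ have equal cross sections on any nucleus, as do $\bar\nu_e$ and $\bar\nu_\mu$. The lepton-mass corrections are of order $m_\mu^2/(m_NE)\sim10^{-5}$ at 1~TeV. The cross sections therefore cancel in
\begin{equation}
r(E)\equiv\frac{n(\nu_\mu)}{n(\nu_e)}=\frac{\phi_\mu^-}{\phi_e^+},\qquad
\bar r(E)\equiv\frac{n(\bar\nu_\mu)}{n(\bar\nu_e)}=\frac{\phi_\mu^+}{\phi_e^-}.
\label{eq:ratios}
\end{equation}
Inserting these in Eq.~\eqref{eq:flavor} gives a closed system with measured coefficients,
\begin{equation}
E\frac{d}{dE}\begin{pmatrix}\phi_e^+\\ \phi_e^-\end{pmatrix}
=\begin{pmatrix}5&-6\bar r\\-6r&5\end{pmatrix}
\begin{pmatrix}\phi_e^+\\ \phi_e^-\end{pmatrix}.
\label{eq:system}
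\end{equation}
Our central result follows. \textit{On any interval $E_0<E<E_*$, the ratios $r$ and $\bar r$ determine all four spectra up to one common factor.}

To prove this, let $\phi_e^\pm$ and $\psi_e^\pm$ be two pairs of spectra of the form~\eqref{eq:conv} with the same ratios. They are continuous, positive below $E_*$, and zero at $E_*$. The matrix in Eq.~\eqref{eq:system} has trace 10, so the determinant $\mathcal D=\psi_e^+\phi_e^--\psi_e^-\phi_e^+$ obeys $E\,d\mathcal D/dE=10\,\mathcal D$. Thus $\mathcal D=CE^{10}$. Since $\mathcal D\to0$ at $E_*$, we have $C=0$, and $\psi_e^\pm=X(E)\phi_e^\pm$ with a single function $X$. Substituting in Eq.~\eqref{eq:system} gives $dX/dE=0$. By Eq.~\eqref{eq:ratios}, the muon-flavor spectra differ by the same constant. This completes the proof.

To quote sensitivities we need a benchmark for the true spectra, although the analysis does not assume it. We take equal beams with the angle-integrated spectrum. With $x=E/E_\mu$,
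\begin{equation}
\phi_e^\pm\propto\varphi(x)=2(1-x)^2(1+2x),\qquad
r=\bar r=\rho(x)=\frac{5+5x-4x^2}{6(1-x)(1+2x)} .
\label{eq:bench}
\end{equation}
This describes the geometry of ref.~\cite{dGT}. It also approximates a forward detector, where the beam divergence removes the correlation between energy and angle~\cite{Choi}.

\section{Neutrino-Electron Scattering in the Calibrated Beams}
\label{sec:rates}

Write $s=\sin^2\theta_W$ and $y=E_r/E$, where $E_r$ is the recoil energy. Neglecting lepton masses relative to the center-of-mass energy,
\begin{equation}
\frac{d\sigma}{dy}=\sigma_0E\left[g_1^2+g_2^2(1-y)^2\right],\qquad
\sigma_0=\frac{2G_F^2m_e}{\pi}=1.723\times10^{-41}~\frac{{\rm cm}^2}{\rm GeV}.
\label{eq:xs}
\end{equation}
For \eves, $(g_1,g_2)=(s+\frac12,s)$ for $\nu_e$ and $(s-\frac12,s)$ for $\nu_\mu$, with $g_1\leftrightarrow g_2$ for antineutrinos. For IMD the couplings are $(1,0)$ for $\nu_\mu$ and $(0,1)$ for $\bar\nu_e$.\footnote{At $E_\mu=5$~TeV the muon mass lowers the IMD rate by about $1.2\%$. This multiplies our error on $s$ by $1.002$.}

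We define the exposures $K_\pm$ by $\sigma_0\int E\phi_e^\pm\,dE=0.6K_\pm$. By Eq.~\eqref{eq:flavor}, the corresponding muon-flavor integrals are $0.7K_\pm$. The two \eves\ counts and the IMD count are then
\begin{equation}
N_+=K_+\Big(\frac5{24}+\frac{11}{30}s+\frac{26}{15}s^2\Big),\quad
N_-=K_-\Big(\frac9{40}-\frac12s+\frac{26}{15}s^2\Big),\quad
N_I=\frac9{10}K_- ,
\label{eq:counts}
\end{equation}
for any beam optics.

We also use the momentum transfer $Q=\sqrt{2m_eE_r}$, through $q=Q/Q_{\max}=\sqrt{xy}$ with $Q_{\max}=\sqrt{2m_eE_\mu}$. The sum of $q^k$ over the \eves\ events of each beam has expectation $K_\pm m_k^\pm$, where the $m_k^\pm$ are given in Appendix~\ref{app:moments}. Our five observables are $N_+$, $N_-$, $N_I$ and the two sums
\begin{equation}
\Delta_\pm=\sum_{\rm events}(q-\bar q_\pm),\qquad \bar q=m_1/m_0 .
\end{equation}
For Poisson events they are uncorrelated, and $\Delta_\pm$ has variance $K_\pm v_\pm$ with $v=m_2-m_1^2/m_0$.

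Apart from one common normalization, the expectations of these observables depend on the flux through only three numbers:
\begin{equation}
\frac{K_+}{K_-}\qquad\text{and}\qquad
\lambda_\pm=\frac{\int\sqrt x\,E\phi_e^\pm\,dE}{\int E\phi_e^\pm\,dE}.
\label{eq:three}
\end{equation}
All three are fixed by Eq.~\eqref{eq:system}.

We set $E_\mu=5$~TeV and $s=0.2365$, and consider two exposures $K=K_\pm$. The first, $K_0=6.54\times10^7$, reproduces the $22.0\times10^6$ $\nu_e$ events in Table~II of ref.~\cite{dGT}.\footnote{For $N_\nu$ neutrinos of each species on an electron column $n_ew$, we have $K=\sigma_0E_\mu N_\nu n_ew/2$. The beam and detector parameters of ref.~\cite{dGT} give about $K_0/2$ in this formula. We normalize to its event count, which reproduces its quoted precision. All comparisons are made at equal $K$.} It gives $N_+=2.6\times10^7$, $N_-=1.3\times10^7$ and $N_I=5.9\times10^7$. The second exposure is $10K_0$. In ten years, $1.8\times10^{19}$ neutrinos of each species cross the forward apertures of ref.~\cite{Choi}, so $10K_0$ requires $8.4\times10^{26}$ electrons per cm$^2$. This is $2.3$ times the column assumed in ref.~\cite{dGT}, or about 150~t behind each aperture.

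\section{Sensitivity Analysis}
\label{sec:limits}

We describe each analysis by its information per unit exposure $I$, defined by
\begin{equation}
\delta s=\frac1{\sqrt{KI}},\qquad
\frac{\delta s}{s}=\frac{0.0523\%}{\sqrt I}\sqrt{\frac{K_0}{K}} .
\end{equation}
A dot denotes $\partial/\partial s$.

\subsection{Sensitivity with unknown beams}

\textbf{\textit{First Method:}}
We assume unpolarized muons and leave $W_\pm$ arbitrary. We take the three numbers in Eq.~\eqref{eq:three} from the CC data. We then fit $s$ and the common normalization to the five observables by least squares, with no prior on either. Eliminating the normalization from the $2\times2$ information matrix gives
\begin{align}
I&=\sum_\pm\frac{(\dot m_0^\pm)^2}{m_0^\pm}
+\sum_\pm\frac{(\dot m_1^\pm-\bar q_\pm\dot m_0^\pm)^2}{v_\pm}
-\frac{(\dot m_0^++\dot m_0^-)^2}{m_{\rm tot}}\nonumber\\
&=4.094+0.251-1.517=2.83,
\label{eq:info}
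\end{align}
where $m_{\rm tot}=m_0^++m_0^-+0.9=1.496$. The three terms come from the rates, the mean momentum transfers and the unknown normalization.

The CC sample is about a thousand times larger than the leptonic one. Its fluctuations could still matter if Eq.~\eqref{eq:system} amplified them, especially since $r$ and $\bar r$ diverge at the endpoint. Appendix~\ref{app:error} shows that this does not happen. At exposure $K_0$,
\begin{equation}
\delta\ln(K_+/K_-)\le1.3\times10^{-5},\qquad \delta\ln\lambda_\pm\le2.7\times10^{-5}.
\label{eq:calib}
\end{equation}
These errors also fall as $K^{-1/2}$, and they increase $\delta s$ by less than one percent of itself. Including them,
\begin{equation}
\boxed{\ \frac{\delta\sin^2\theta_W}{\sin^2\theta_W}=0.031\%\times\sqrt{K_0/K}\ }
\label{eq:main}
\end{equation}

The three counts alone give $I=2.58$, or $0.033\%$ at $K_0$. This version needs no measurement of the recoil spectrum. To first order about equal beam shapes, it is also unaffected by any bias common to $r$ and $\bar r$, even one that depends on energy; see Eq.~\eqref{eq:lin}. An error in the relative efficiency for electron and muon CC events is such a bias, if it is the same for neutrinos and antineutrinos.

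\textbf{\textit{Second Method:}}
Suppose that the neutrino energy in each leptonic event can be reconstructed from the energy and angle of the charged lepton. We can then drop Eq.~\eqref{eq:flavor} and let all four spectra be arbitrary.

Let $c_\nu=g_1^2+g_2^2/3$ for \eves\ of each species. At a given energy, the expected numbers of $\mu^+$-beam \eves, $\mu^-$-beam \eves\ and IMD events form the vector
\begin{equation}
\mathbf n=\sigma_0E\,(\phi_e^+\,\mathbf c+\phi_e^-\,\bar{\mathbf c})\,dE,\qquad
\mathbf c=(c_{\nu_e},\,r\,c_{\nu_\mu},\,r),\qquad
\bar{\mathbf c}=(\bar r\,c_{\bar\nu_\mu},\,c_{\bar\nu_e},\,\tfrac13).
\end{equation}
The weights $\mathbf w=\mathbf c\times\bar{\mathbf c}$ depend only on $s$ and the measured ratios, and they satisfy
\begin{equation}
\mathbf w\cdot\mathbf n=0
\label{eq:null}
\end{equation}
whatever the fluxes. Each energy bin thus measures $s$, with inverse variance $(\mathbf w\cdot\dot{\mathbf n})^2/\sum_iw_i^2n_i$. Summing over bins for the benchmark gives $I=2.56$ (Appendix~\ref{app:quad}), or $0.033\%$ at $K_0$. The CC statistics add at most $0.4\%$ to the variance (Appendix~\ref{app:error}).

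Equation~\eqref{eq:null} uses only the flavor content of muon decay. It therefore holds for any muon polarization, and in the presence of radiative corrections to the decay spectra.

\subsection{Comparison with an externally normalized flux}

We give the earlier methods the full recoil spectrum, exactly known flux shapes, and an independent Gaussian prior of relative width $\delta_\Phi$ on each normalization. Eliminating the two normalizations gives
\begin{equation}
I=S+\sum_\pm\frac{(\dot m_0^\pm)^2}{m_0^\pm}\,\frac{P_\pm}{P_\pm+m_0^\pm},\qquad
P_\pm=\frac1{K\delta_\Phi^2},
\label{eq:external}
\end{equation}
where $S\simeq0.29$ is the information in the recoil shapes (Appendix~\ref{app:quad}). Normalizing the $\mu^-$ beam to IMD, as in refs.~\cite{Albright,Bigi,Mangano}, adds $0.9$ to $P_-$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|}
\hline
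Analysis & External flux information & $K_0$ & $10K_0$\\ \hline
Recoil spectrum~\cite{dGT} & exact flux & $0.025\%$ & $0.008\%$\\ \hline
Recoil spectrum & exact shapes, $\delta_\Phi=0.1\%$ & $0.077\%$ & $0.030\%$\\
Recoil spectrum and IMD & exact shapes, $\delta_\Phi=0.1\%$ & $0.057\%$ & $0.020\%$\\ \hline
First method & none (unpolarized muons) & $\mathbf{0.031\%}$ & $\mathbf{0.010\%}$\\
First method, counts only & none (unpolarized muons) & $0.033\%$ & $0.010\%$\\
Second method & none (any polarization) & $0.033\%$ & $0.010\%$\\ \hline
\end{tabular}
\caption{Relative error on $\sin^2\theta_W$ at $E_\mu=5$~TeV. The first three rows are our evaluation of the earlier methods, using Eq.~\eqref{eq:external}.}
\label{tab:compare}
\end{table}

The results are in Table~\ref{tab:compare}. For $\delta_\Phi=0$ we find $I=4.38$, in agreement with the $0.025$--$0.03\%$ of ref.~\cite{dGT}. We do not improve on this idealized limit at equal exposure. For $\delta_\Phi=10^{-3}$, our error is smaller by a factor of $2.5$--$3$ than that of the recoil-spectrum fit, and by a factor of $1.8$--$2$ than that of the fit with IMD. To match Eq.~\eqref{eq:main}, the latter would need $\delta_\Phi\simeq1.7\times10^{-4}$ at $K_0$ and $5\times10^{-5}$ at $10K_0$, in addition to exact shapes.

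A larger exposure is necessary to reach $0.01\%$. If $f$ is the bracket in Eq.~\eqref{eq:xs}, the Cauchy--Schwarz inequality gives $\dot f^2/f\le4[1+(1-y)^2]$. Even with an exact flux and the species of every event known, $I\le\frac{16}{3}\times2\times(0.6+0.7)=13.9$. No \eves\ analysis at $K_0$ can therefore do better than $0.014\%$.

\section{Sensitivity to the Running with Unknown Spectra}
\label{sec:running}

The running of $\sin^2\theta_W$ distorts the recoil spectrum at the $10^{-3}$ level, so a small error in the flux shape could imitate it. In the first method the relevant shape parameters, $\lambda_\pm$, are measured.

Following ref.~\cite{dGT}, we fit $s(Q)=a+b(Q-Q_0)$. The error on $b$, with $a$ free, does not depend on $Q_0$, so we set $Q_0=0$. A shift $\delta s=\epsilon\,q^j$ changes $m_k$ by $\epsilon\,\dot m_{k+j}$. With $t_j=\dot m_{j+1}-\bar q\,\dot m_j$, the information matrix for $(a,\,bQ_{\max})$ is
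\begin{equation}
I_{jk}=\sum_\pm\left[\frac{\dot m_j^\pm\dot m_k^\pm}{m_0^\pm}+\frac{t_j^\pm t_k^\pm}{v_\pm}\right]
-\frac{(\dot m_j^++\dot m_j^-)(\dot m_k^++\dot m_k^-)}{m_{\rm tot}}
=\begin{pmatrix}2.828&1.221\\1.221&0.693\end{pmatrix}.
\end{equation}
Eliminating $a$ leaves $I_{11}-I_{01}^2/I_{00}=0.165$. For $Q_{\max}=2.26$~GeV this gives $\delta b=1.35\times10^{-4}$~GeV$^{-1}$ at $K_0$. The calibration adds at most $13\%$ to the variance (Appendix~\ref{app:error}), so
\begin{equation}
\delta b\simeq1.4\times10^{-4}~{\rm GeV}^{-1}\times\sqrt{K_0/K}.
\end{equation}
A fit to the full spectrum with an exactly known flux gives $1.3\times10^{-4}$~GeV$^{-1}$ at $K_0$ (Appendix~\ref{app:quad}), so little is lost. The values of $\sin^2\theta_W$ tabulated in ref.~\cite{dGT} at $Q=0.48$ and $0.98$~GeV correspond to $b\simeq-1.2\times10^{-3}$~GeV$^{-1}$. A slope of this size would be seen at about $8\sigma$ with $K_0$, and at more than $20\sigma$ with $10K_0$.

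In the Standard Model, charged-lepton loops also produce a flavor-dependent variation with $Q$~\cite{SSM,BKS,TH}. For $\nu_e$ and $Q\gg m_e$, the electron loop contributes $(\alpha/6\pi)(\frac12+2s)\simeq3.8\times10^{-4}$ to $ds/d\ln Q^2$. This is comparable to the slope above and has the opposite sign. Such calculable terms must be included in the prediction, and $b$ then measures the remaining flavor-universal running.

\section{Discussion and Further Investigation}
\label{sec:conclude}

The neutrino interactions recorded at a muon collider contain enough information to calibrate both of its beams. This replaces the assumption of an exact flux in ref.~\cite{dGT} by a measurement whose error falls with the exposure. A $0.01\%$ determination of $\sin^2\theta_W$ near $Q=1$~GeV then requires no beam monitor, lattice model, target mass or nuclear cross section as input. Several matters lie outside our analysis.

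\begin{itemize}
\item \textit{\textbf{Detector response}}: The relative efficiency for IMD and \eves\ events does not cancel. A fractional error $\epsilon$ in it shifts $s$ by $0.32\,\epsilon$ in the first method. It must therefore be known to $2\times10^{-4}$ at $K_0$ and to $7\times10^{-5}$ at $10K_0$. Backgrounds, the reconstruction of CC events and neutrinos from secondary sources~\cite{Burk,Choi} also need dedicated study.

\item \textit{\textbf{Radiative corrections}}: These shift central values by more than the errors quoted here, and must be included in a fit to data. They are known at one loop for \eves~\cite{TH}, IMD~\cite{IMD} and the decay spectra~\cite{BM}. Equation~\eqref{eq:conv} continues to hold with corrected $f_\alpha$, so the moment ratios in Eq.~\eqref{eq:flavor} change slightly but remain independent of the optics. We have not assessed two-loop terms, or the hadronic uncertainty in relating the measured angle to its value at the $Z$ pole.

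\item \textit{\textbf{Absolute cross sections}}: Once IMD fixes the constant left by Eq.~\eqref{eq:system}, both beams are normalized with a statistical error of $N_I^{-1/2}=1.3\times10^{-4}$ at $K_0$. The same calibration is available to deep-inelastic and trident measurements in the detector.
\end{itemize}

\appendix

\section{Moments of the Recoil Spectrum}
\label{app:moments}

Since $q^k=x^{k/2}y^{k/2}$, the energy and $y$ integrals factorize. With $n=1+k/2$, Eqs.~\eqref{eq:flavor} and \eqref{eq:xs} give
\begin{align}
m_k^+&=e_k^+\,(A_kY_k+B_k\bar Y_k), & A_k&=(s+\tfrac12)^2+\tfrac{n+6}{6}\,s^2,\nonumber\\
m_k^-&=e_k^-\,(B_kY_k+A_k\bar Y_k), & B_k&=s^2+\tfrac{n+6}{6}\,(s-\tfrac12)^2 .
\end{align}
For $k=0,1,2$, the $y$ integrals are $Y_k=\int_0^1y^{k/2}dy=1,\frac23,\frac12$ and $\bar Y_k=\int_0^1y^{k/2}(1-y)^2dy=\frac13,\frac{16}{105},\frac1{12}$. The flux factors are $e_k^\pm=(\sigma_0/K_\pm)\int x^{k/2}E\phi_e^\pm\,dE$, so $e_0^\pm=0.6$ and $e_1^\pm=0.6\lambda_\pm$. For the benchmark, $e_k=24/[(n+1)(n+3)(n+4)]$ and $\lambda=64/99$. Table~\ref{tab:moments} lists the results.

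\begin{table}[h]
\centering
\begin{tabular}{|c|ccc|ccc|cc|}
\hline
 & $m_0$ & $m_1$ & $m_2$ & $\dot m_0$ & $\dot m_1$ & $\dot m_2$ & $\bar q$ & $v$\\ \hline
$\mu^+$ & 0.39200 & 0.16678 & 0.08557 & 1.18653 & 0.52281 & 0.27539 & 0.42546 & 0.01461\\
$\mu^-$ & 0.20370 & 0.07310 & 0.03351 & 0.31987 & 0.07398 & 0.01613 & 0.35886 & 0.00728\\ \hline
\end{tabular}
\caption{Benchmark moments at $s=0.2365$.}
\label{tab:moments}
\end{table}

\section{Statistical Error of the Calibration}
\label{app:error}

We linearize about Eq.~\eqref{eq:bench}. Primes denote $d/dx$, and $p(x)=x\varphi/0.3$ is a normalized density. We will use $6\rho=5-x\varphi'/\varphi\ge5$ and $\int\rho\,p\,dx=7/6$.

\textit{Fluctuations of the ratios.} For an isoscalar target, the CC cross sections per nucleon tabulated in ref.~\cite{CSMS} between 50~GeV and 5~TeV satisfy $\sigma_\nu/E\ge5.4\times10^{-39}$ and $\sigma_{\bar\nu}/E\ge3.0\times10^{-39}$~cm$^2$/GeV. We use these values only to count events, and extend them to the fraction $3\times10^{-4}$ of $p$ below 50~GeV. With two nucleons per electron, an interval $dx$ contains at least $0.6K\kappa\,p\,dx$ CC events of $\nu_e$ and $0.6K\bar\kappa\,p\,dx$ of $\bar\nu_e$, where $\kappa=626$ and $\bar\kappa=348$. The muon-flavor counts are $\rho$ times the electron-flavor ones.

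The errors $\varepsilon=\delta\ln r$ and $\bar\varepsilon=\delta\ln\bar r$ are independent of each other and between bins. For any kernel $k(x)$, therefore,
\begin{equation}
{\rm Var}\!\int k\,(\varepsilon\pm\bar\varepsilon)\,p\,dx\le\eta\int k^2\Big(1+\frac1\rho\Big)p\,dx,
\qquad \eta=\frac{\kappa^{-1}+\bar\kappa^{-1}}{0.6K}<\frac{0.0075}{K}.
\label{eq:noise}
\end{equation}
Writing $\delta\ln\phi_e^\pm=h\pm d$, Eq.~\eqref{eq:system} separates into
\begin{equation}
xh'=-3\rho\,(\varepsilon+\bar\varepsilon),\qquad
xd'=12\rho\,d+3\rho\,(\varepsilon-\bar\varepsilon).
\label{eq:lin}
\end{equation}
The homogeneous solution $d\propto x^{10}/\varphi^2$ is excluded by the condition at the endpoint. The quantities we need are
\begin{equation}
\delta\ln\frac{K_+}{K_-}=2\int d\,p\,dx,\qquad
\delta\ln\lambda_\pm=\int g\,(h\pm d)\,p\,dx,\qquad g=\frac{99}{64}\sqrt x-1 .
\end{equation}
Note that $|g|\le1$ and $\int g\,p\,dx=0$.

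\textit{The difference $d$.} For any function $\gamma$ with $|\gamma|\le1$, let $u$ be the solution of
\begin{equation}
xu'+(7+6\rho)\,u=6\gamma
\label{eq:adjoint}
\end{equation}
that is bounded at $x=0$. The integrating factor $x^{12}/\varphi$ is positive and vanishes at $x=0$. Hence $|u|\le U$ for any bounded $U$ with $xU'+(7+6\rho)U\ge6$. One such function is $U=1/2$, because $6\rho\ge5$. Another is $U=2/\rho$, because
\begin{equation}
x\Big(\frac1\rho\Big)'=-\frac{36x^2(2+x)}{(5+5x-4x^2)^2}\ge-3 ,
\end{equation}
where we used $5+5x-4x^2\ge6x$ on $[0,1]$.

The function $Z=xp\,u/6$ vanishes at both ends and satisfies $Z'+12\rho Z/x=\gamma p$. Integrating by parts and using Eq.~\eqref{eq:lin},
\begin{equation}
\int\gamma\,d\,p\,dx=-\int\frac{\rho u}{2}\,(\varepsilon-\bar\varepsilon)\,p\,dx .
\end{equation}
For this kernel, the two bounds on $u$ give $k^2(1+1/\rho)=\rho|u|(\rho|u|+|u|)/4\le5\rho/16$. By Eq.~\eqref{eq:noise}, the variance is at most $35\eta/96$.

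\textit{The sum $h$.} With $t=\sqrt x$, direct integration gives
\begin{equation}
H(x)\equiv\int_0^xg\,p\,dx=-\frac{x^2(1-t)^3\,\Pi(t)}{24},\qquad
\Pi=80+141t+183t^2+206t^3+90t^4 .
\end{equation}
Integration by parts gives $\int g\,h\,p\,dx=\int k\,(\varepsilon+\bar\varepsilon)\,p\,dx$ with $k=3\rho H/(xp)$. Since $\Pi\le80(1+t)^3(1+t^2)$ term by term,
\begin{equation}
|k|=\frac{(5+5x-4x^2)\,\Pi}{320\,(1+t)^3(1+2x)^2}\le\frac54\Big(\frac{1+x}{1+2x}\Big)^2\le\frac54 .
\end{equation}
Using $1+1/\rho\le11/5$, the variance is at most $55\eta/16$.

\textit{Effect on the fits.} Adding standard deviations linearly allows for any correlation, and gives
\begin{equation}
\delta\ln(K_+/K_-)\le1.21\sqrt\eta,\qquad \delta\ln\lambda_\pm\le2.46\sqrt\eta .
\end{equation}
This is Eq.~\eqref{eq:calib}.

Each linearized estimator in the first method is proportional to the deviation from its prediction of a sum $T=\sum_\pm(\alpha_\pm N_\pm+\beta_\pm\Delta_\pm)+\alpha_IN_I$ that is insensitive to the common normalization. A calibration error changes the prediction by
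\begin{equation}
\delta T=K\Big[\alpha_+m_0^+\,\delta\ln\frac{K_+}{K_-}+\sum_\pm\beta_\pm m_1^\pm\,\delta\ln\lambda_\pm\Big].
\end{equation}
For constant $s$, the least-squares weights are $\alpha_I=-(\dot m_0^++\dot m_0^-)/m_{\rm tot}$, $\alpha_\pm=\dot m_0^\pm/m_0^\pm+\alpha_I$ and $\beta_\pm=t_0^\pm/v_\pm$. Numerically, $\alpha_+=2.02$, $\beta_+=1.23$ and $\beta_-=-5.61$. Then ${\rm Var}\,\delta T\le(2.48)^2K^2\eta<0.047K$, against a Poisson variance of $2.83K$. The increase in the variance is below $1.7\%$.

For arbitrary weights, including those for the slope $b$, the Poisson variance is at least $K(\alpha_+^2m_0^++\sum_\pm\beta_\pm^2v_\pm)$. The Cauchy--Schwarz inequality bounds the fractional increase by
\begin{equation}
K\eta\Big[(1.21)^2\,m_0^++(2.46)^2\sum_\pm\frac{(m_1^\pm)^2}{v_\pm}\Big]<0.13 .
\end{equation}

In the second method, Eq.~\eqref{eq:null} is insensitive to a common rescaling of $\nu_e$ and $\nu_\mu$. An error in $r$ thus acts as an error in the $\nu_e$ flux alone, and likewise for $\bar r$ and $\bar\nu_e$. The same inequality bounds the fractional increase of the variance in each bin by $\frac{11}{5}\max\{c_{\nu_e}/\kappa,\,(c_{\bar\nu_e}+\frac13)/\bar\kappa\}<0.4\%$.

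\section{Energy Integrals}
\label{app:quad}

For the benchmark, the recoil spectra in $\xi=E_r/E_\mu=q^2$ are $dN_\pm/d\xi=2KR_\pm$, where
\begin{align}
R_+&=(s+\tfrac12)^2F_e+s^2(G_e+F_\mu)+(s-\tfrac12)^2G_\mu,\nonumber\\
R_-&=(s-\tfrac12)^2F_\mu+s^2(G_\mu+F_e)+(s+\tfrac12)^2G_e .
\end{align}
Here $F_\alpha$ and $G_\alpha$ are the integrals over $\xi<x<1$ of the spectra $\varphi$ and $\rho\varphi$, with weights $1$ and $(1-\xi/x)^2$ respectively. With $L=1-\xi^2+2\xi\ln\xi$,
\begin{align}
F_e&=(1-\xi)^3(1+\xi), & G_e&=2L-\tfrac13(1-\xi)^3(3-\xi),\nonumber\\
F_\mu&=\tfrac13(1-\xi)^2(3+\xi-\xi^2), & G_\mu&=\tfrac53L-\tfrac19(1-\xi)^3(6-\xi).
\end{align}
For an exact flux, the information matrix is $I_{jk}=\sum_\pm\int2\,q^{j+k}(\dot R_\pm^2/R_\pm)\,d\xi$. Table~\ref{tab:gauss} (left) gives the five-point Gauss--Legendre rule in $q$, which reproduces the exact $m_0$ and $\dot m_0$ to $10^{-4}$ before rounding. It yields $I_{00}=4.382$, $I_{01}=1.864$ and $I_{11}=0.979$. Hence $S=4.382-4.094\simeq0.29$, and the information on the slope is $0.186$.

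For the second method,
\begin{equation}
I=\int_0^12x\varphi\,J\,dx,\qquad
J=\frac{[\mathbf w\cdot(\dot{\mathbf c}+\dot{\bar{\mathbf c}})]^2}{\sum_iw_i^2\,(c_i+\bar c_i)},
\end{equation}
with $\mathbf w=(-0.2074\rho,\ 0.0791\rho^2-0.1870,\ 0.1328-0.00696\rho^2)$. The four-point rule in Table~\ref{tab:gauss} (right) gives $I=2.56$.

\begin{table}[h]
\centering
\begin{tabular}{|c|cc|cc|}
\hline
$q$ & $2R_+d\xi$ & $\dot R_+/R_+$ & $2R_-d\xi$ & $\dot R_-/R_-$\\ \hline
0.0469 & 0.01591 & 2.631 & 0.01547 & 2.593\\
0.2308 & 0.13389 & 2.797 & 0.09643 & 2.306\\
0.5000 & 0.19043 & 3.092 & 0.07624 & 1.118\\
0.7692 & 0.05119 & 3.487 & 0.01523 & $-1.722$\\
0.9531 & 0.00058 & 4.87 & 0.00031 & $-5.63$\\ \hline
\end{tabular}
\qquad
\begin{tabular}{|c|ccc|}
\hline
$x$ & $2x\varphi\,dx$ & $\rho$ & $J$\\ \hline
0.0694 & 0.0476 & 0.838 & 3.92\\
0.3300 & 0.3207 & 0.931 & 4.03\\
0.6700 & 0.2227 & 1.415 & 4.55\\
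0.9306 & 0.0089 & 5.19 & 7.38\\ \hline
\end{tabular}
\caption{Nodes and integrands for the recoil spectrum (\textit{left}) and the second method (\textit{right}). The differentials include the quadrature weights.}
\label{tab:gauss}
\end{table}

\end{document}
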